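\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\bv}{\mathbf v}\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}\newcommand{\bphi}{\boldsymbol\phi}\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\vp}{\boldsymbol\varphi}\newcommand{\vt}{\vartheta}
\newcommand{\St}{\mathbb S}\newcommand{\Id}{\mathbb I}\newcommand{\La}{\mathcal L}
\newcommand{\E}{\mathsf E}\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

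\begin{document}

\title{Nash's blow-up criterion for heat-conducting compressible fluid-structure interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional compressible Navier--Stokes--Fourier equations in a domain bounded by a viscoelastic shell. As long as the shell stays in the tubular neighbourhood in which the model is defined, a strong solution can break down only if the density or the temperature becomes unbounded. This is the analogue of Nash's conjecture for the coupled system.

More precisely, it suffices that the density is bounded above and that either the temperature or the velocity satisfies a Serrin condition. Nothing is assumed about derivatives of the fluid variables or about the slope of the shell, and all physical viscosity coefficients are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{Nash} suggested that a viscous, compressible and heat-conducting flow stays smooth unless a gross singularity appears, such as an infinite density or temperature. If the container is elastic, there is a second way to lose regularity: the wall may become steep. We show that, for a viscoelastic shell, Nash's criterion rules this out as well.

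\subsection{The fluid-structure interaction problem}
Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $\bn$. Its boundary is parametrised by a smooth diffeomorphism $\vp:\omega\to\partial\Omega$, where $\omega=\mathbb R^2/\mathbb Z^2$. A displacement $\eta(t,y)$ moves the boundary to $\vp_\eta=\vp+\eta\bn$. The deformed domain is $\Omega_\eta$ and its outer normal is $\bn_\eta$. The shell obeys
\begin{equation}\label{shell}
\partial_t^2\eta-\partial_t\Delta_y\eta+\Delta_y^2\eta=f:=-\bn\cdot(\btau\bn_\eta)\circ\vp_\eta\,|\partial_1\vp_\eta\times\partial_2\vp_\eta|\qquad\text{on }\omega .
\end{equation}
Here $\btau=\St(\nabla\bv)-p\Id$, $p=\rho\vt$ and $\St(\nabla\bv)=\mu(\nabla\bv+\nabla\bv^\intercal)+\lambda\Div\bv\,\Id$, with $\mu>0$ and $\lambda+\frac23\mu\ge0$. With the notation $\dot F=\partial_tF+\bv\cdot\nabla F$, the density $\rho$, velocity $\bv$ and temperature $\vt$ satisfy
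\begin{equation}\label{fluid}
\dot\rho+\rho\Div\bv=0,\qquad \rho\dot\bv=\Div\btau,\qquad c_v\rho\dot\vt=\kappa\Delta\vt+\btau:\nabla\bv\qquad\text{in }\Omega_\eta,
\end{equation}
where $c_v,\kappa>0$. The boundary conditions are
\begin{equation}\label{bc}
\bv\circ\vp_\eta=\partial_t\eta\,\bn\quad\text{on }\omega,\qquad \nabla\vt\cdot\bn_\eta=0\quad\text{on }\partial\Omega_\eta .
\end{equation}
The initial values of $(\rho,\bv,\vt,\eta,\partial_t\eta)$ are $(\rho_0,\bv_0,\vt_0,\eta_0,\eta_*)$. This is the model of Breit and Ngougoue Ngougoue \cite{BN}.

\subsection{The state of the art}
\textbf{Fixed domains:} For isentropic flows with $\lambda<7\mu$, Sun, Wang and Zhang \cite{SWZ} showed that an upper bound on the density prevents blow-up. For the full system, Huang and Li \cite{HL} proved that bounded density and a Serrin condition on the velocity suffice. Feireisl, Wen and Zhu \cite{FWZ} settled Nash's conjecture for all viscosities, assuming bounded density and an integral bound on the temperature. Inhomogeneous boundary data are treated in \cite{ABCF}.

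\textbf{Incompressible fluids and shells:} A Ladyzhenskaya--Prodi--Serrin criterion is proved in \cite{BMSS} under the additional hypothesis $\eta\in L^\infty C^1$. The energy only gives $\eta\in L^\infty H^2$, which just fails to control the slope. The improved regularity of \cite{MS} gives a Lipschitz boundary at almost every time, but no bound that is uniform in time.

\textbf{Isentropic compressible fluids and shells:} The continuation criterion of \cite{MN} assumes a Serrin condition, control of the density, $\eta\in L^\infty C^1$, and $\nabla\rho,\nabla\bv\in L^2L^\infty$.

\textbf{Heat-conducting compressible fluids and shells:} Local well-posedness is studied in \cite{MT} for plates, and in \cite{BN} for shells with fluid data in $H^3$. The only blow-up criterion for \eqref{shell}--\eqref{bc} that we know of is \cite[Theorem 2.3]{BN}. It requires all of the following:
\begin{itemize}
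\item[(A1)] a Serrin condition on $\sqrt\rho\,\bv$;
\item[(A2)] $\Div\bv\in L^1L^\infty$ and $\vt\in L^\infty L^\infty$;
\item[(A3)] $\eta\in L^\infty C^1$, with a non-degenerate interface;
\item[(A4)] $\nabla\rho,\nabla\bv,\nabla\vt\in L^2L^\infty$.
\end{itemize}
Whether bounded density, velocity and temperature suffice is left open in \cite[Remark 2.2]{BN}. Existence for less regular data is listed as open in \cite[Remark 2.1]{BN}.

\subsection{Main results}
\textbf{Local well-posedness:} Theorem \ref{thm:local} gives strong solutions for data with about one derivative in the fluid variables. As in \cite{MT}, the proof uses Lagrangian coordinates and solves for the shell first.

\textbf{Conditional regularity:} Theorem \ref{thm:main} answers the question from \cite{BN}, and no bound on the velocity is needed. Conditions (A1), (A4) and the $C^1$ bound in (A3) are removed. Condition (A2) is weakened to $\rho\in L^\infty L^\infty$ and, for instance, $\vt\in L^1L^\infty$. Theorem \ref{thm:high} gives the same improvement in the solution class of \cite{BN}.

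The main new step is Proposition \ref{prop:slope}. If the density is bounded and $\bv\in L^2L^6$, then $\nabla_y\eta$ is uniformly continuous up to the final time. We write $\nabla_y\eta$ through the fundamental solution of \eqref{shell}. We then extend that kernel into the fluid as an almost solenoidal field, cut off at a distance proportional to the unknown slope. The resulting bound is linear in the slope with a small coefficient. The second new point is that the shell enters the acceleration estimate only through the $H^{-1/2}$ norm of $f$, which is of lower order.

The remaining ideas come from fixed domains: the material derivative estimates of Hoff \cite{Hoff}, the splitting of the velocity and the logarithmic estimate of \cite{SWZ}, the divergence form of the heat production as in \cite{HL}, and the use of the temperature equation to remove restrictions on the viscosities as in \cite{FWZ}. No result of \cite{BN} is used in the proofs.

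\section{Mathematical framework and main results}

Norms of fluid quantities and unlabelled integrals refer to $\Omega_{\eta(t)}$, and $\iint$ includes integration in time. Norms of shell quantities refer to $\omega$. We write $\|\cdot\|_m$ for the $L^m$ norm, $m'$ for the conjugate exponent, and $L^sX$ for $L^s$ in time with values in $X$. We set
\[
\La=\Div\St(\nabla\,\cdot)=\mu\Delta+(\lambda+\mu)\nabla\Div,\qquad B(\ba,\bb)=\int\St(\nabla\ba):\nabla\bb .
\]

\subsection{Geometric framework}
Let $L>0$ be such that $\Lambda(y,z)=\vp(y)+z\bn(y)$ is a diffeomorphism from $\omega\times(-L,L)$ onto a tubular neighbourhood $\mathcal N_L$ of $\partial\Omega$. For $\|\eta\|_\infty<L$ we have $\Omega_\eta=(\Omega\setminus\mathcal N_L)\cup\Lambda(\{z<\eta(y)\})$.

Suppose $\|\eta\|_\infty\le L_0<L$. Fix $\chi_0\in C_c^\infty(-L,L)$ equal to $1$ near $[-L_0,L_0]$. Fix a smooth nondecreasing $\beta$ on $[-L,0]$ which vanishes near $-L$ and satisfies $\beta(0)=1$ and $L_0\max\beta'<1$. For $\delta\ge0$ define on $\Omega$
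\[
(\mathcal E\xi)(\Lambda(y,z))=\beta(z)\big(e^{\delta^2z^2\Delta_y}\xi\big)(y)\,\bn(y),\qquad \Psi_\eta=\mathrm{id}+\mathcal E\eta,
\]
with $\mathcal E\xi=0$ outside $\mathcal N_L$. The choice $\delta=0$ gives the usual Hanzawa transform. In the coordinates $(y,z)$, the map $\Psi_\eta$ changes only $z$, and its $z$-derivative is at least $1-L_0\max\beta'-C\delta\|\nabla_y\eta\|_\infty$. So if $\|\nabla_y\eta\|_\infty\le M$ and $\delta=\delta(L_0,M)>0$ is small, then $\Psi_\eta:\Omega\to\Omega_\eta$ is bi-Lipschitz with constants depending only on $L_0$ and $M$. For $\delta>0$, Plancherel's theorem and heat kernel bounds show that
\begin{equation}\label{ext}
\mathcal E:H^\sigma(\omega)\to H^{\sigma+1/2}(\Omega)\quad(\sigma\ge-\tfrac12),\qquad \mathcal E:C^1(\omega)\to C^1(\overline\Omega)
\end{equation}
are bounded.

\begin{lemma}\label{lem:korn}
Let $\eta$ be Lipschitz with $\|\eta\|_\infty\le L_0$, and let $\bphi\in H^1(\Omega_\eta)$ satisfy $\bphi\circ\vp_\eta=\xi\bn$. Then
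$\|\bphi\|_6^2+\|\bphi\|_{H^1}^2\le C\big(B(\bphi,\bphi)+\|\xi\|_{H^1}^2\big)$,
where $C$ does not depend on the slope of $\eta$.
\end{lemma}
\begin{proof}
Extend $\bphi$ outside $\Omega_\eta$ by $\chi_0(z)\xi(y)\bn(y)$. The extension has compact support, so $\int_{\mathbb R^3}\St(\nabla\bphi):\nabla\bphi\ge\mu\int_{\mathbb R^3}|\nabla\bphi|^2$. Now use Sobolev's inequality in $\mathbb R^3$.
\end{proof}

For such pairs $(\bphi,\xi)$, the momentum equation and the definition of $f$ give
\begin{equation}\label{weak}
\int_\omega f\xi=-\int\rho\dot\bv\cdot\bphi-\int\btau:\nabla\bphi .
\end{equation}
The characteristic roots of the shell operator at frequency $k$ are $|k|^2e^{\pm2\pi i/3}$. Hence, by Fourier series, on bounded time intervals and for every $\sigma\in\mathbb R$,
\begin{equation}\label{shellMR}
\begin{aligned}
&\|\eta\|_{L^\infty H^{\sigma+3}\cap L^2H^{\sigma+4}}+\|\partial_t\eta\|_{L^\infty H^{\sigma+1}\cap L^2H^{\sigma+2}}+\|\partial_t^2\eta\|_{L^2H^\sigma}\\
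&\qquad\lesssim\|\eta_0\|_{H^{\sigma+3}}+\|\eta_*\|_{H^{\sigma+1}}+\|f\|_{L^2H^\sigma}.
\end{aligned}
\end{equation}

\subsection{Local strong solutions}
We call the data \emph{admissible} if
\begin{gather*}
\rho_0\in W^{1,4},\quad\inf\rho_0>0,\quad\bv_0\in B^1_{4,2},\quad 0\le\vt_0\in H^1,\\
\eta_0\in H^{13/4},\quad\eta_*\in H^{5/4},\quad\|\eta_0\|_\infty<L,\quad\bv_0\circ\vp_{\eta_0}=\eta_*\bn .
\end{gather*}
Here $B^1_{4,2}=(L^4,W^{2,4})_{1/2,2}$, so that $H^{7/4}\subset B^1_{4,2}\subset W^{1,4}$.

\begin{definition}\label{def}
A \emph{strong solution} on $[0,T]$ satisfies \eqref{shell}--\eqref{bc} almost everywhere, $\inf\rho>0$, $\vt\ge0$, $\sup|\eta|<L$, and
\begin{gather*}
\rho\in L^\infty W^{1,4},\qquad \bv\in L^2W^{2,4},\quad\partial_t\bv\in L^2L^4,\qquad \vt\in L^2H^2,\quad\partial_t\vt\in L^2L^2,\\
\eta\in L^2H^{17/4},\qquad\partial_t^2\eta\in L^2H^{1/4}.
\end{gather*}
A strong solution on $[0,T)$ is a strong solution on $[0,T']$ for every $T'<T$.
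\end{definition}

For such a solution $\eta\in C([0,T];H^{13/4})$, so the domains are of class $C^2$. After pulling back by $\Psi_\eta$, the trace theorem shows that its values at every time in $[0,T]$ are admissible data.

\begin{theorem}\label{thm:local}
For admissible data there is a unique strong solution on some interval $[0,T]$ with $T>0$.
\end{theorem}

\subsection{Blow-up conditions}
Let $T<\infty$. We consider the following conditions on $(0,T)$.
\begin{itemize}
\item[(H)] (\textbf{Bounded density, admissible geometry.}) $\sup\rho<\infty$ and $L_0:=\sup|\eta|<L$.
\item[(N)] (\textbf{Nash-type control.}) $\vt\in L^sL^r$ for some $r\in(\frac32,\infty]$ and $s$ with $\frac2s+\frac3r\le2$.
\item[(S)] (\textbf{Serrin-type control.}) $\bv\in L^sL^r$ for some $r\in(3,\infty]$ and $s$ with $\frac2s+\frac3r\le1$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $(\rho,\bv,\vt,\eta)$ be a strong solution on $[0,T)$. Assume {\rm(H)} and at least one of {\rm(N)} and {\rm(S)}. Then the solution extends to a strong solution on $[0,T+\varepsilon]$ for some $\varepsilon>0$.
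\end{theorem}

\begin{corollary}
If the maximal existence time $T_{\max}$ is finite, then
\[
\limsup_{t\uparrow T_{\max}}\|\eta(t)\|_\infty=L\qquad\text{or}\qquad\sup_{t<T_{\max}}\|\rho(t)\|_\infty+\int_0^{T_{\max}}\|\vt(t)\|_\infty\,\mathrm dt=\infty .
\]
\end{corollary}

The solution class of \cite[Theorem 2.1]{BN} is
\begin{equation}\label{class}
\begin{gathered}
\rho\in L^\infty H^3\cap W^{1,\infty}H^2,\qquad\bv,\vt\in L^2H^4\cap H^2L^2,\\
\eta\in L^2H^6\cap H^3L^2\cap W^{2,\infty}H^1,\qquad\partial_t\eta\in L^\infty H^3\cap L^2H^4 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:high}
In the situation of Theorem \ref{thm:main}, suppose that \eqref{class} holds on $(0,T')$ for all $T'<T$. Then \eqref{class} holds on $(0,T)$. In particular, {\rm(A1)--(A4)} hold.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] Condition {\rm(A2)} alone implies {\rm(N)} and the density bound. The condition $\sup|\eta|<L$ only keeps the shell in the region where $\Omega_\eta$ is defined.
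\item[(b)] We do not treat the endpoints $r=\frac32$ in {\rm(N)} and $r=3$ in {\rm(S)}, initial vacuum, or weak solutions. We prove that the norms stay finite, without an explicit bound in terms of the data.
\end{enumerate}
\end{remark}

\section{Local well-posedness}

\subsection{Lagrangian coordinates}
Let $O=\Omega_{\eta_0}$, with outer normal $\nu$, and let $X$ be the flow of $\bv$. By \eqref{bc}, $X(t,\vp_{\eta_0}(y))=\vp_{\eta(t)}(y)$. Put
\[
U=\bv\circ X,\qquad\Theta=\vt\circ X,\qquad F=\nabla X=\Id+\int_0^t\nabla U .
\]
Then $\rho\circ X=\rho_0/\det F$. Define
\[
P=\St(\nabla UF^{-1})\cof F-\rho_0\Theta F^{-\intercal},\qquad A=(\det F)F^{-1}F^{-\intercal}.
\]
The system is equivalent to \eqref{shell} together with
\begin{equation}\label{lin}
\begin{aligned}
\rho_0\partial_tU-\La U&=\mathbf g,& U\circ\vp_{\eta_0}&=\partial_t\eta\,\bn,\\
c_v\rho_0\partial_t\Theta-\kappa\Delta\Theta&=g,& \partial_\nu\Theta&=\mathfrak h,
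\end{aligned}
\end{equation}
where
\begin{equation}\label{rhs}
\begin{aligned}
f&=-\bn\cdot(P\nu)\circ\vp_{\eta_0}|\partial_1\vp_{\eta_0}\times\partial_2\vp_{\eta_0}|,&\mathbf g&=\Div(P-\St(\nabla U)),\\
g&=\kappa\Div((A-\Id)\nabla\Theta)+P:\nabla U,&\mathfrak h&=-(A-\Id)\nabla\Theta\cdot\nu .
\end{aligned}
\end{equation}

\subsection{The fixed point argument}
\begin{proof}[Proof of Theorem \ref{thm:local}]
For $T\le1$ we use the norm
\[
\|(U,\Theta)\|_T=\|U\|_{L^2W^{2,4}\cap H^1L^4\cap L^\infty W^{1,4}}+\|\Theta\|_{L^2H^2\cap H^1L^2\cap L^\infty H^1}.
\]

\textbf{Step 1: The linear problem.} Prescribe
\begin{equation}\label{data}
f\in L^2H^{1/4},\qquad\mathbf g\in L^2L^4,\qquad g\in L^2L^2,\qquad\mathfrak h\in L^2H^{1/2}(\partial O)\cap H^{1/4}L^2(\partial O),
\end{equation}
normed through their extensions by zero in time. First solve \eqref{shell}, using \eqref{shellMR} with $\sigma=\frac14$. By \eqref{ext}, the field $(\mathcal E\partial_t\eta)\circ\Psi_{\eta_0}^{-1}$ belongs to $L^2W^{2,4}\cap H^1L^4$ and lifts the Dirichlet datum.

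The domain $O$ is $C^2$, and $\rho_0$ is continuous and positive. Maximal regularity \cite{DHP} therefore gives a unique solution of \eqref{lin}, with $\|(U,\Theta)\|_T$ bounded by the norms of the initial data and of \eqref{data}. The constant does not depend on $T\le1$. At this regularity the Neumann problem needs no compatibility condition.

\textbf{Step 2: The nonlinear terms.} Let $\|(U,\Theta)\|_T\le R$, with the prescribed initial values, and let $T$ be small in terms of $R$. The space $W^{1,4}$ is an algebra and multiplies $H^1$. The functions $F^{\pm1}-\Id$, $\cof F-\Id$ and $A-\Id$ vanish at $t=0$ and are bounded by $C(R)$ in $C^{1/2}([0,T];W^{1,4})$. Also, $P$ is bounded by $C(R)$ in $L^\infty L^4\cap L^2H^1$. Interpolation gives
\[
\|\Theta\|_{L^2W^{1,4}}+\|P\|_{L^2H^{3/4}}\le C(R)T^{1/8},\qquad\|P:\nabla U\|_{L^2L^2}\le C(R)T^{1/2}.
\]
Thus $f$, $\mathbf g$ and $g$ in \eqref{rhs} have norms at most $C(R)T^{1/8}$.

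The trace of $\nabla\Theta$ is bounded by $CR$ in the last space of \eqref{data}. Here $C$ is independent of $T$ because $\|\cdot\|_T$ contains the $L^\infty H^1$ norm. By the Slobodeckij formula for the $H^{1/4}$ norm, multiplication by $A-\Id$ has norm at most $C(R)T^{1/4}$ on that space. This bounds $\mathfrak h$.

All terms are products of $\nabla U$, $\Theta$, $\nabla\Theta$ and smooth functions of $F$. The same estimates therefore show that $(U,\Theta)\mapsto(f,\mathbf g,g,\mathfrak h)$ has Lipschitz constant at most $C(R)T^{1/8}$.

\textbf{Step 3: Conclusion.} For large $R$ and then small $T$ we obtain a contraction. At its fixed point, $X(t)$ is $C^1$-close to the identity and maps $\partial O$ onto $\partial\Omega_{\eta(t)}$. It is thus a diffeomorphism onto $\Omega_{\eta(t)}$. Since $\St(\nabla\bv):\nabla\bv\ge0$ and $\Div\bv\in L^1L^\infty$, testing the temperature equation with $\min(\vt,0)$ gives $\vt\ge0$. Any two strong solutions lie in a common ball, so they agree for a short time. By repetition they agree as long as both exist.
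\end{proof}

\subsection{Regularity in time}
The next lemma justifies the computations of Section \ref{sec:reg}. Set
\[
\mathbf R=-\St(\nabla\bv\nabla\bv)-(\rho\dot\vt-p\Div\bv)\Id+\btau(\Div\bv\,\Id-\nabla\bv^\intercal),
\]
so that $|\mathbf R|\lesssim|\nabla\bv|^2+p^2+\rho|\dot\vt|$.

\begin{lemma}\label{lem:time}
Locally in $(0,T)$, a strong solution satisfies $\dot\bv,\partial_t^2\eta\in L^\infty L^2\cap L^2H^1$ and $\partial_t\eta\in L^\infty H^2$. With $Y_1=\frac12\big(\|\sqrt\rho\dot\bv\|_2^2+\|\partial_t^2\eta\|_2^2+\|\Delta_y\partial_t\eta\|_2^2\big)$ we have
\begin{equation}\label{Y1}
Y_1'+B(\dot\bv,\dot\bv)+\|\nabla_y\partial_t^2\eta\|_2^2=-\int\mathbf R:\nabla\dot\bv .
\end{equation}
If $\xi\in H^1H^2$, $\bphi\in L^2H^1$, $\dot\bphi\in L^2L^2$ and $\bphi\circ\vp_\eta=\xi\bn$, then
\begin{equation}\label{weak2}
\begin{aligned}
&\ddt\Big(\int\rho\dot\bv\cdot\bphi+\int_\omega\partial_t^2\eta\,\xi\Big)+\int(\St(\nabla\dot\bv)+\mathbf R):\nabla\bphi+\int_\omega\Delta_y\partial_t\eta\,\Delta_y\xi\\
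&\qquad=\int\rho\dot\bv\cdot\dot\bphi+\int_\omega\big(\partial_t^2\eta\,\partial_t\xi-\nabla_y\partial_t^2\eta\cdot\nabla_y\xi\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Write \eqref{weak} in Lagrangian coordinates, apply the time difference quotient $\partial^h$, and test with $(\partial^hU,\partial^h\partial_t\eta)$. This gives
\[
\frac12\ddt\Big(\int_O\rho_0|\partial^hU|^2+\|\partial^h\partial_t\eta\|_2^2+\|\Delta_y\partial^h\eta\|_2^2\Big)+\int_O\partial^hP:\nabla\partial^hU+\|\nabla_y\partial^h\partial_t\eta\|_2^2=0 .
\]
The expression in brackets is bounded in $L^1$ in time, uniformly in $h$. We have $\partial_tF\in L^2L^\infty$, $\nabla U,\Theta\in L^\infty L^2$ and $\partial_t\Theta\in L^2L^2$. Hence $\partial^hP$ equals $\St(\nabla\partial^hU\,F^{-1})\cof F$, with $F$ taken at $t+h$, up to a term bounded in $L^2L^2$. A cut-off in time and Lemma \ref{lem:korn} now give the asserted regularity. It follows that $\partial_tP=((\St(\nabla\dot\bv)+\mathbf R)\circ X)\cof F$ lies locally in $L^2L^2$. Letting $h\to0$ yields \eqref{Y1}, and \eqref{weak2} follows in the same way.
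\end{proof}

\section{Conditional regularity}\label{sec:reg}

Throughout this section the hypotheses of Theorem \ref{thm:main} hold. Lowering $s$, we may assume equality in (N) or (S), so that $s<\infty$. Constants may depend on the solution, but they stay bounded as time approaches $T$.

\subsection{The energy estimate}
Taking $\bphi=\bv$ in \eqref{weak} gives
\begin{equation}\label{mech}
\frac12\ddt\big(\|\sqrt\rho\bv\|_2^2+\|\partial_t\eta\|_2^2+\|\Delta_y\eta\|_2^2\big)+B(\bv,\bv)+\|\nabla_y\partial_t\eta\|_2^2=\int p\Div\bv .
\end{equation}
Adding the integrated temperature equation, we find on $(0,T)$
\begin{equation}\label{energy}
\sqrt\rho\bv\in L^\infty L^2,\qquad p\in L^\infty L^1,\qquad\eta\in L^\infty H^2,\qquad\partial_t\eta\in L^\infty L^2\cap L^2H^1 .
\end{equation}

\begin{lemma}\label{lem:diss}
Under {\rm(N)} we have $p,\nabla\bv\in L^2L^2$ and $\bv\in L^2L^6$ on $(0,T)$.
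\end{lemma}
\begin{proof}
Let $\mathcal P=\iint p^2$, taken over $(0,t)$. By \eqref{mech} and Lemma \ref{lem:korn},
\[
\int_0^t(\|\bv\|_6^2+\|\nabla\bv\|_2^2)\lesssim1+\mathcal P,
\]
so it suffices to bound $\mathcal P$. If $r\ge2$, then $\|p\|_2^2\le\|p\|_1^{2-r'}\|p\|_r^{r'}$ and $r'\le s$, and we are done.

Let $r<2$. As in \cite{LR}, the embedding $H^1(\Omega_\eta)\subset L^l(\Omega_\eta)$ holds uniformly in time for each $l<6$. Indeed, the Hanzawa transform with $\delta=0$ has a Jacobian bounded above and below, and its gradient is bounded in every $L^m$, $m<\infty$, by \eqref{energy}. So composition with it maps $H^1$ to $W^{1,m}(\Omega)$ for each $m<2$.

Test the temperature equation with $(1+\vt)^{-\gamma}$, where $0<\gamma<1$, and drop the nonnegative viscous term. We obtain
\[
\iint\big|\nabla(1+\vt)^{(1-\gamma)/2}\big|^2\lesssim1+\iint p|\Div\bv|\lesssim1+\mathcal P .
\]
Hence $\int_0^t\|\vt\|_k^{1-\gamma}\lesssim1+\mathcal P$ for $2<k<3(1-\gamma)$. Define $\alpha$ by $\frac12=\frac\alpha r+\frac{1-\alpha}k$, and put $\sigma=\frac{2(1-\alpha)}{1-\gamma}$. As $(\gamma,k)\to(0,3)$,
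\[
\frac{2\alpha}s+\sigma\longrightarrow2-\frac3{2(3-r)}<1 .
\]
For suitable $(\gamma,k)$, H\"older's inequality thus gives $\mathcal P\lesssim\|\vt\|_{L^sL^r}^{2\alpha}(1+\mathcal P)^\sigma$ with $\sigma<1$.
\end{proof}

\subsection{The slope of the shell}

\begin{proposition}\label{prop:slope}
Let {\rm(H)} hold, and assume $\bv\in L^2L^6$ or {\rm(S)}. Then $\eta$ extends to a function in $C([0,T];C^1(\omega))$.
\end{proposition}
\begin{proof}
Condition (S) with $r\ge6$ implies $\bv\in L^2L^6$. So we may assume $\bv\in L^sL^r$, where either $(s,r)=(2,6)$, or $3<r<6$ and $\frac2s+\frac3r=1$. Fix $t_1<t_0<T$ with $T-t_1\le1$, a point $y_0\in\omega$, and $i\in\{1,2\}$. Set
\[
M=1+\sup_{[t_1,t_0]}\|\nabla_y\eta\|_\infty<\infty,\qquad h=t_0-t,\qquad z_0=\eta(t_0,y_0).
\]
Let $\ell(y)^2=\sum_j\sin^2\pi(y_j-y_{0,j})$, so that $\ell$ is comparable to the distance from $y_0$, and let $d=(h+\ell^2)^{1/2}$. No constant in this proof depends on $M$, $t_0$, $t_1$ or $y_0$.

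\textbf{Step 1: Representation of the slope.} Let $\eta^\flat$ solve the unforced shell equation with the same data as $\eta$ at time $t_1$. Then $\eta^\flat\in C([t_1,T];C^1)$. Let $H$ be the periodic heat kernel at complex times. The fundamental solution of \eqref{shell} is
\[
G(h,y)=h\int_0^1H\Big(\big(\tfrac12+\mathrm i\sqrt3(\alpha-\tfrac12)\big)h,\,y\Big)\,\mathrm d\alpha ,
\]
as one checks on the Fourier side. Consequently
\begin{equation}\label{G}
|\partial_h^j\nabla_y^kG(h,y_0-y)|\lesssim h^{-j-k/2}e^{-c\ell^2/h}.
\end{equation}
With $\xi(t,y)=(\partial_iG)(h,y_0-y)$, Duhamel's formula reads
\[
\partial_i(\eta-\eta^\flat)(t_0,y_0)=\int_{t_1}^{t_0}\int_\omega f\xi .
\]

\textbf{Step 2: The test function.} Average $\eta$ over a disc of radius $\sqrt h$ about $y_0$ and use $\partial_t\eta\in L^\infty L^2$. This gives $|\eta(t,y_0)-z_0|\lesssim M\sqrt h$. Hence $|\eta(t,y)-z_0|\le C_0Md$ for some $C_0\ge1$. Take $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and define
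\[
\psi=-G(h,y_0-y)\,\chi\Big(\frac{z-z_0}{C_0Md}\Big)\chi_0(z),\qquad\bphi\circ\Lambda=\partial_{y_i}\psi\,\partial_z\Lambda-\partial_z\psi\,\partial_{y_i}\Lambda ,
\]
with $\bphi=0$ outside $\mathcal N_L$. Both cut-offs equal $1$ near the moving boundary, so $\bphi\circ\vp_\eta=\xi\bn$. The components of $\bphi$ in the coordinates $(y,z)$ have zero Euclidean divergence. Therefore $|\Div\bphi|\lesssim|\bphi|$.

A space derivative of the cut-off costs at most $C/d\le Ch^{-1/2}$, and a time derivative at most $C/h$. Let $K=e^{-c\ell^2/h}\mathbf 1_{\{|z-z_0|\le3C_0Md\}}$, restricted to the support of $\chi_0$. By \eqref{G},
\begin{equation}\label{phi}
\begin{gathered}
|\bphi|+|\Div\bphi|\lesssim h^{-1/2}K,\qquad|\nabla\bphi|\lesssim h^{-1}K,\qquad|\partial_t\bphi|+|\nabla^2\bphi|\lesssim h^{-3/2}K,\\
\|K\|_m\lesssim(Mh^{3/2})^{1/m}\qquad(1\le m\le\infty).
\end{gathered}
\end{equation}

\textbf{Step 3: The estimate.} Insert $\bphi$ in \eqref{weak}. The transport theorem and one more integration by parts give
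\[
\int_\omega f\xi=-\ddt\int\rho\bv\cdot\bphi+\int p\Div\bphi-\int_{\partial\Omega_\eta}\bv\cdot\St(\nabla\bphi)\bn_\eta+\int\bv\cdot(\rho\partial_t\bphi+\La\bphi)+\int\rho\bv\cdot(\bv\cdot\nabla\bphi).
\]
The area element of $\partial\Omega_\eta$ is at most $CM$. By (H), \eqref{energy} and \eqref{phi}, the five integrals on the right are bounded, in this order, by constant multiples of
\[
M^{1/2}h^{1/4},\qquad h^{-1/2},\qquad Mh^{-1/2},\qquad Mh^{-\frac3{2r}}\|\bv\|_r,\qquad Mh^{\frac12-\frac3r}\|\bv\|_r^2 .
\]
The first bound vanishes as $t\to t_0$. We have $h^{-3/(2r)}\in L^2(0,1)$ because $r>3$. We also have $h^{1/2-3/r}\in L^{(s/2)'}(0,1)$. This is trivial for $r=6$, and otherwise $(s/2)'=r/3$ and $(\frac12-\frac3r)\frac r3>-1$. Integrating in time, we conclude that
\begin{equation}\label{slope}
\|\nabla_y(\eta-\eta^\flat)(t_0)\|_\infty\le\varepsilon(t_1)M,
\end{equation}
where
\[
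\varepsilon(t_1)=C\big((T-t_1)^{1/4}+\|\bv\|_{L^s(t_1,T;L^r)}+\|\bv\|^2_{L^s(t_1,T;L^r)}\big)\longrightarrow0\quad\text{as }t_1\to T .
\]

First fix $t_1$ with $\varepsilon(t_1)\le\frac12$. Then \eqref{slope} gives $M\le2+2\sup\|\nabla_y\eta^\flat\|_\infty$ for all $t_0<T$, so the slope is bounded on $[0,T)$. Now let $t_1\to T$. By \eqref{slope}, $\nabla_y\eta$ is uniformly within $C\varepsilon(t_1)$ of a function that is continuous on $[t_1,T]\times\omega$. Hence $\nabla_y\eta(t)$ converges uniformly as $t\to T$. So does $\eta(t)$, because $\partial_t\eta\in L^\infty L^2$.
\end{proof}

By Lemma \ref{lem:diss}, the proposition applies in both cases (N) and (S). We fix $\delta>0$ so that $\Psi=\Psi_{\eta(t)}$ is uniformly bi-Lipschitz. The Sobolev and Poincar\'e inequalities now hold uniformly in time. Since $\rho$ is bounded, $\int\rho$ is a positive constant and $p\in L^\infty L^1$, we have $\|\vt\|_{H^1}\lesssim1+\|\nabla\vt\|_2$.

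\begin{lemma}\label{lem:ell}
The following hold uniformly in $t<T$.
\begin{enumerate}
\item[(a)] If $\bphi\in H_0^1$ and $\La\bphi=\Div\mathbf G$, then $\|\nabla\bphi\|_m\lesssim\|\mathbf G\|_m$ for $2\le m\le6$.
\item[(b)] If $\bphi\in H^2\cap H^1_0$, then $\|\bphi\|_{H^2}\lesssim\|\La\bphi\|_2$.
\item[(c)] Suppose in addition that $\eta\in L^\infty H^{5/2}$. Then in {\rm(a)}
\[
\|\bphi\|_{W^{2,4}}\lesssim\|\La\bphi\|_4,\qquad\|\nabla\bphi\|_\infty\lesssim(1+\|\mathbf G\|_\infty)\log(e+\|\mathbf G\|_{W^{1,4}}).
\]
Moreover, $\|\zeta\|_{H^2}\lesssim\|\Delta\zeta\|_2+\|\zeta\|_{H^1}$ if $\zeta\in H^2$ and $\nabla\zeta\cdot\bn_\eta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{ext}, \eqref{energy} and Proposition \ref{prop:slope}, $\nabla\Psi\in C([0,T]\times\overline\Omega)\cap L^\infty H^{3/2}$. The Gagliardo--Nirenberg inequality $\|g\|_{W^{1,3}}\lesssim\|g\|_\infty^{1/3}\|g\|_{H^{3/2}}^{2/3}$, see \cite{BM}, gives $\nabla\Psi\in C([0,T];W^{1,3})$.

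After pull-back to $\Omega$, the operator $\La$ becomes a uniformly elliptic system in divergence form. Its coefficients $\mathbb A(t)$ range over a compact subset of $C(\overline\Omega)\cap W^{1,3}$. Part (a) is then the classical $L^m$ estimate for continuous coefficients \cite[Chapter 7]{GM}.

For (b), apply the $H^2$ estimate for continuous leading coefficients \cite{ADN} to the pull-back $\tilde\bphi$. By compactness, $\nabla\mathbb A$ is the sum of a bounded function and one that is small in $L^3$. Thus $\|\,|\nabla\mathbb A|\nabla\tilde\bphi\|_2\le\varepsilon\|\tilde\bphi\|_{H^2}+C_\varepsilon\|\tilde\bphi\|_{H^1}$. The last norm is controlled by the energy estimate for $\La$.

In (c), the coefficients are bounded in $H^2\subset W^{1,6}\subset C^{1/2}$. The same argument gives the $W^{2,4}$ estimate and the Neumann estimate. For H\"older coefficients, \cite{Acq} gives $\|\nabla\tilde\bphi\|_{BMO}\lesssim\|\mathbf G\|_\infty$, where the $BMO$ norm includes the $L^2$ norm. We conclude with the inequality $\|g\|_\infty\lesssim1+\|g\|_{BMO}\log(e+\|\nabla g\|_4)$ from \cite[Section 2]{SWZ}.
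\end{proof}

\subsection{The acceleration estimate}
Define
\[
\bw=(\mathcal E\partial_t\eta)\circ\Psi^{-1},\qquad\bu=\bv-\bw,\qquad D_t=\partial_t+\bw\cdot\nabla .
\]
Then $\bu$ vanishes on the boundary, $D_t$ is the time derivative in the reference domain, and $\dot F=D_tF+\bu\cdot\nabla F$. By \eqref{ext} and \eqref{energy},
\begin{equation}\label{w}
\begin{gathered}
\bw\in L^\infty L^2,\qquad|\bw|^2,\ |\nabla\bw|\in L^2L^3,\\
\|\nabla\bw\|_2\lesssim\|\partial_t\eta\|_{H^{1/2}},\qquad\|\nabla\bw\|_6\lesssim\|\partial_t\eta\|_{H^{3/2}},\qquad\|D_t\bw\|_2\lesssim\|\partial_t^2\eta\|_{H^{-1/2}}.
\end{gathered}
\end{equation}
We split $\bv=\ba+\bb+\bc$, where
\[
\La\ba=\nabla p,\qquad\La\bb=\rho\dot\bv,\qquad\La\bc=0,\qquad\ba,\ \bb,\ \bc-\bw\in H^1_0 .
\]
For $2\le m\le6$, Lemma \ref{lem:ell} gives
\begin{equation}\label{abc}
\|\nabla\ba\|_m\lesssim\|p\|_m,\qquad\|\bb\|_{H^2}\lesssim\|\sqrt\rho\dot\bv\|_2,\qquad\|\nabla\bc\|_m\lesssim\|\nabla\bw\|_m .
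\end{equation}

\begin{proposition}\label{prop:acc}
There is $t_1<T$ such that, on $(t_1,T)$,
\[
\nabla\bv\in L^\infty L^2,\qquad\sqrt\rho\dot\bv,\ \nabla\vt\in L^2L^2,\qquad\eta\in L^\infty H^{5/2},\qquad\partial_t\eta\in L^2H^{3/2}.
\]
\end{proposition}
\begin{proof}
Let $0<t_1<t_2<T$. All norms in time are taken over $(t_1,t_2)$. Put
\begin{align*}
\E_\eta&=\|\eta\|^2_{L^\infty H^{5/2}}+\|\partial_t\eta\|^2_{L^\infty H^{1/2}\cap L^2H^{3/2}}+\|\partial_t^2\eta\|^2_{L^2H^{-1/2}},&
\E_\vt&=\sup\int\rho\vt^2+\iint|\nabla\vt|^2,\\
\E_\bu&=\sup\int\rho|\bu|^4+\iint|\bu|^2|\nabla\bu|^2,&
\E_\bb&=\sup\|\nabla\bb\|_2^2+\iint\rho|\dot\bv|^2 .
\end{align*}
In case (N) let
\[
\E=1+\E_\eta+\E_\vt+\E_\bu+\E_\bb,\qquad\Pi=\sqrt\rho\,\vt+|\nabla\ba|+|\nabla\bb|+|\nabla\bc|+|\nabla\bw|+\sqrt\rho|\bu|^2 .
\]
In case (S) omit $\E_\bu$ and $\sqrt\rho|\bu|^2$. In both cases $\E<\infty$ and $p+|\btau|+|\nabla\bv|+|\nabla\bu|\lesssim\Pi$. By \eqref{w} and \eqref{abc},
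\[
\|\Pi\|_{L^\infty L^2}^2+\|\Pi\|_{L^2L^6}^2\lesssim\E .
\]

Call a quantity \emph{negligible} if it is at most $\varepsilon(t_1)\E+C(t_1)$, where $\varepsilon(t_1)\to0$ as $t_1\to T$ and neither $\varepsilon(t_1)$ nor $C(t_1)$ depends on $t_2$. By Young's inequality, $C(t_1)\E^\gamma$ is negligible for $\gamma<1$, and $(Z\E)^{1/2}$ is negligible whenever $Z\ge0$ is. We show that every part of $\E$ is negligible. The proposition then follows by fixing $t_1$ close to $T$ and letting $t_2\to T$.

Let $V\in L^{s_0}(0,T;L^{r_0})$ with $\frac2{s_0}+\frac3{r_0}=2$ and $r_0>\frac32$. Interpolation gives
\begin{equation}\label{V}
\iint|V|\Pi^2\le\int_{t_1}^{t_2}\|V\|_{r_0}\|\Pi\|_{2r_0'}^2\lesssim\|V\|_{L^{s_0}(t_1,T;L^{r_0})}\,\E ,
\end{equation}
which is negligible. This applies to $V=1$ and $V=|\nabla\bw|$. It applies to $V=\vt$ in case (N), and to $V=|\bu|^2\le2|\bv|^2+2|\bw|^2$ in case (S).

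\textbf{Step 1: The shell.} For $0<h\le1$, insert $\bphi=(\chi(z/h)\mathcal E\xi)\circ\Psi^{-1}$ in \eqref{weak}, with $\chi$ as above. Since $\|\bphi\|_2\lesssim h^{1/2}\|\xi\|_2$ and $\|\nabla\bphi\|_2\lesssim h^{-1/2}\|\xi\|_{H^{1/2}}$, optimising in $h$ gives
\[
\|f\|_{H^{-1/2}}^2\lesssim\|\btau\|_2^2+\|\btau\|_2\|\rho\dot\bv\|_2 .
\]
By \eqref{shellMR} with $\sigma=-\frac12$,
\[
\E_\eta\le C(t_1)+C\|\btau\|_{L^2L^2}^2+C\|\btau\|_{L^2L^2}\E^{1/2}.
\]
So $\E_\eta$ is negligible by \eqref{V} with $V=1$. In case (N), Lemma \ref{lem:diss} gives the better bound
\begin{equation}\label{half}
\E_\eta\le C(t_1)\E^{1/2}.
\end{equation}

\textbf{Step 2: The temperature.} Testing with $\vt$ gives
\[
\frac{c_v}2\ddt\int\rho\vt^2+\kappa\|\nabla\vt\|_2^2=\int\vt\,\btau:\nabla\bv .
\]
In case (N), the time integral of the right-hand side is negligible by \eqref{V}. In case (S) we use
\begin{equation}\label{heat}
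\btau:\nabla\bv=\Div(\btau\bu)-\rho\dot\bv\cdot\bu+\btau:\nabla\bw .
\end{equation}
The time integral is then at most
\[
C\iint\big(|\nabla\vt|+\sqrt\rho|\dot\bv|\big)|\bu|\Pi+\|\vt\|_{L^2L^6}\|\btau\|_{L^\infty L^2}\|\nabla\bw\|_{L^2L^3},
\]
which is negligible by \eqref{V} and \eqref{w}. Thus $\E_\vt$ is negligible in both cases.

\textbf{Step 3: The weighted estimate in case (N).} We first show that
\[
Q_0=\iint\rho|\bu|^2(\vt^2+|\nabla\ba|^2)+\iint|\bu|^2(|\nabla\bw|^2+|\nabla\bc|^2)
\]
is negligible. The second integral is at most $C\|\bu\|_{L^\infty L^6}^2\|\nabla\bw\|_{L^2L^3}^2$. Next, $\rho|\bu|^2\vt^2\le\vt\Pi^2$. Finally, with $m=2r'$ we have $2m'\in(2,4]$ and $\frac1{m'}=\frac1r+\frac1m$. So by \eqref{abc},
\[
\int\rho|\bu|^2|\nabla\ba|^2\lesssim\|\rho|\bu|^2\|_m\|p\|_{2m'}^2\le\|\rho|\bu|^2\|_m\|p\|_m\|p\|_r\lesssim\|\vt\|_r\|\Pi\|_m^2 .
\]
Now \eqref{V} applies, and $Q_0$ is negligible.

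Test the temperature equation with $|\bu|^2$:
\[
\int|\bu|^2\St(\nabla\bv):\nabla\bv=c_v\ddt\int p|\bu|^2-2c_v\int p\,\bu\cdot\dot\bu+\kappa\int\nabla\vt\cdot\nabla|\bu|^2+\int p|\bu|^2\Div\bv .
\]
Since $\dot\bu=\dot\bv-D_t\bw-\bu\cdot\nabla\bw$, we have $\|\sqrt\rho\dot\bu\|_{L^2L^2}^2\lesssim\E$. After integration in time, the first and third terms on the right are at most $C(\E_\vt\E)^{1/2}$. The second is at most $C(Q_0\E)^{1/2}$, and the fourth at most $C\iint\vt\Pi^2$. Moreover $\St(\nabla\bu):\nabla\bu\le2\St(\nabla\bv):\nabla\bv+C|\nabla\bw|^2$. Therefore
\begin{equation}\label{wdiss}
\iint|\bu|^2\,\St(\nabla\bu):\nabla\bu\quad\text{is negligible.}
\end{equation}

Next test the momentum equation with $|\bu|^2\bu$. By Young's inequality, the integrand produced by $-\La\bu$ satisfies
\begin{align*}
&\mu|\bu|^2|\nabla\bu|^2+\tfrac\mu2\big|\nabla|\bu|^2\big|^2+(\lambda+\mu)\big(|\bu|^2(\Div\bu)^2+\Div\bu\;\bu\cdot\nabla|\bu|^2\big)\\
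&\qquad\ge\mu|\bu|^2|\nabla\bu|^2-\frac{(\lambda+\mu)(\lambda-\mu)}{2\mu}|\bu|^2(\Div\bu)^2\ge\mu|\bu|^2|\nabla\bu|^2-C|\bu|^2\St(\nabla\bu):\nabla\bu .
\end{align*}
The last step is trivial if $\lambda\le\mu$. Otherwise it follows from $\lambda(\Div\bu)^2\le\St(\nabla\bu):\nabla\bu$. Hence
\[
\E_\bu\lesssim C(t_1)+\iint\Big(|\bu|^2\St(\nabla\bu):\nabla\bu+(p+|\nabla\bw|)|\bu|^2|\nabla\bu|+\rho|\bu|^4|\nabla\bw|+\rho|\bu|^3|D_t\bw|\Big).
\]
The first three integrals are negligible by \eqref{wdiss}, the bound on $Q_0$, and \eqref{V}. For the last one, recall that $\rho|\bu|^2\in L^\infty L^1$. Thus
\[
\iint\rho|\bu|^6\le\sup\Big(\|\rho|\bu|^2\|_1^{1/3}\|\rho|\bu|^2\|_2^{2/3}\Big)\,\big\||\bu|^2\big\|_{L^2L^6}^2\lesssim\E^{4/3}.
\]
By \eqref{w} and \eqref{half}, $\iint\rho|\bu|^3|D_t\bw|\le C(t_1)\E^{1/4+2/3}$. Since $\frac14+\frac23<1$, we conclude that $\E_\bu$ is negligible.

\textbf{Step 4: The acceleration.} The quantity
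\[
Q_1=\iint|\bu|^2\big(|\nabla\bv|^2+p^2+\rho|\nabla\bb|^2\big)
\]
is negligible. In case (S) this is \eqref{V}. In case (N) we have $Q_1\lesssim Q_0+\E_\bu$.

For $\bphi\in H^1_0$ we have $B(\ba+\bc,\bphi)=\int p\Div\bphi$. We differentiate this identity in the reference domain, using $D_t\nabla F=\nabla D_tF-\nabla F\nabla\bw$. This is legitimate on $(t_1,t_2)$, because there $\nabla\bw\in L^2L^\infty$, $D_tp\in L^2L^2$, and $D_t\bw,D_t\bv\in L^2H^1$ by Lemma \ref{lem:time}. We find $D_t(\ba+\bc),D_t\bb\in L^2H^1$ and
\[
B(\bb,D_t\bv)=\frac12\ddt B(\bb,\bb)+\int D_tp\Div\bb+O\Big(\int|\nabla\bw|\Pi^2\Big).
\]
Multiplying $\rho\dot\bv=\La\bb$ by $D_t\bv=\dot\bv-\bu\cdot\nabla\bv$ therefore yields
\begin{equation}\label{hoff}
\begin{aligned}
\frac12\ddt B(\bb,\bb)+\int\rho|\dot\bv|^2={}&\int\rho\dot\bv\cdot(\bu\cdot\nabla\bv)+\int_{\partial\Omega_\eta}\St(\nabla\bb)\bn_\eta\cdot D_t\bv\\
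&-\int D_tp\Div\bb+O\Big(\int|\nabla\bw|\Pi^2\Big).
\end{aligned}
\end{equation}
The first term on the right contributes at most $C(Q_1\E)^{1/2}$.

On the boundary $D_t\bv=\partial_t^2\eta\,\bn$. The matrix $\cof\nabla\Psi$ is bounded in $L^\infty\cap W^{1,3}$, so it multiplies $H^1(\Omega)$. Pulling back and using the trace theorem, we bound the boundary term by $C\|\partial_t^2\eta\|_{H^{-1/2}}\|\bb\|_{H^2}$. It contributes at most $C(\E_\eta\E)^{1/2}$.

Finally, \eqref{fluid} and \eqref{heat} give
\[
c_vD_tp=\Div(\kappa\nabla\vt+\btau\bu-c_vp\bu)-\rho\dot\bv\cdot\bu+\btau:\nabla\bw-c_vp\Div\bw ,
\]
and the flux has zero normal trace. After an integration by parts, the third term in \eqref{hoff} contributes at most $C((\E_\vt+Q_1)\E)^{1/2}+C\iint|\nabla\bw|\Pi^2$. All these contributions are negligible. Since $B(\bb,\bb)\ge\mu\|\nabla\bb\|_2^2$, so is $\E_\bb$.
\end{proof}

\subsection{Higher order estimates}
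From now on all spaces in time refer to $(t_1,T)$, and Lemma \ref{lem:ell}(c) is available. We increase $t_1$ slightly where a finite initial value is needed.

\begin{proposition}\label{prop:second}
We have
\begin{gather*}
\sqrt\rho\dot\bv\in L^\infty L^2,\quad\dot\bv\in L^2H^1,\quad\nabla\bv\in L^\infty L^6,\qquad\vt\in L^\infty H^1\cap L^2H^2,\quad\sqrt\rho\dot\vt\in L^2L^2,\\
\partial_t^2\eta\in L^\infty L^2\cap L^2H^1,\qquad\partial_t\eta\in L^\infty H^2\cap L^2H^{5/2}.
\end{gather*}
\end{proposition}
\begin{proof}
Let $N=1+\|\sqrt\rho\dot\bv\|_2+\|\nabla\vt\|_2+\|\partial_t\eta\|_{H^{3/2}}$. Then $N\in L^2(t_1,T)$ by Proposition \ref{prop:acc}. By \eqref{abc} and Lemma \ref{lem:ell}(c),
\[
\|\nabla\bv\|_6+\|\vt\|_6\lesssim N,\qquad\|\vt\|_{H^2}\lesssim\|\sqrt\rho\dot\vt\|_2+N^2 .
\]
From \eqref{Y1} and Lemma \ref{lem:korn} we obtain
\begin{equation}\label{i1}
Y_1'+c\big(\|\dot\bv\|_{H^1}^2+\|\partial_t^2\eta\|_{H^1}^2\big)\le C\big(\|\sqrt\rho\dot\vt\|_2^2+N^4+Y_1\big).
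\end{equation}
Test the temperature equation with $\dot\vt$. This is justified by difference quotients in Lagrangian coordinates and Lemma \ref{lem:time}. For $Y_2=\frac\kappa2\|\nabla\vt\|_2^2-\int\vt\,\St(\nabla\bv):\nabla\bv$ we get
\begin{align*}
Y_2'+c_v\|\sqrt\rho\dot\vt\|_2^2&\le C\int\big(|\nabla\bv||\nabla\vt|^2+\vt|\nabla\bv||\nabla\dot\bv|+\vt|\nabla\bv|^3+p|\nabla\bv||\dot\vt|\big)\\
&\le CN^2\big(\|\vt\|_{H^2}+\|\nabla\dot\bv\|_2+N^2+\|\sqrt\rho\dot\vt\|_2\big).
\end{align*}
Consequently, for any $\varepsilon>0$,
\begin{equation}\label{i2}
Y_2'+\tfrac{c_v}2\|\sqrt\rho\dot\vt\|_2^2\le\varepsilon\|\nabla\dot\bv\|_2^2+C_\varepsilon N^4 .
\end{equation}
Since $\nabla\bv\in L^\infty L^2$, we have
\[
\int\vt|\nabla\bv|^2\le\|\vt\|_6\|\nabla\bv\|_2\|\nabla\bv\|_3\lesssim N^{3/2},\qquad N^2\lesssim1+Y_1+\|\nabla\vt\|_2^2 .
\]
Choose $K_1$ large, then $\varepsilon$ small and $K_2$ large. Then $Y=Y_1+K_1Y_2+K_2$ is comparable to $1+Y_1+\|\nabla\vt\|_2^2$, and \eqref{i1} and \eqref{i2} give
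\[
Y'+c\big(\|\dot\bv\|_{H^1}^2+\|\partial_t^2\eta\|_{H^1}^2+\|\sqrt\rho\dot\vt\|_2^2\big)\le CN^2Y .
\]
Gr\"onwall's lemma proves all claims except $\partial_t\eta\in L^2H^{5/2}$. It also gives $\mathbf R\in L^2L^2$.

For the last claim, let $\mathsf P_j$ be the projection onto frequencies at most $j$. Use \eqref{weak2} with $\xi=(1-\Delta_y)^{1/2}\mathsf P_j\partial_t\eta$ and $\bphi=(\mathcal E\xi)\circ\Psi^{-1}$. Uniformly in $j$, the functions $\xi$ and $\bphi$ are bounded in $L^\infty H^1$, and $\partial_t\xi$ is bounded in $L^2L^2$. Hence $\dot\bphi=(\mathcal E\partial_t\xi)\circ\Psi^{-1}+\bu\cdot\nabla\bphi$ is bounded in $L^2L^{3/2}$. After integration in time, all terms in \eqref{weak2} other than
\[
\int_\omega\Delta_y\partial_t\eta\,\Delta_y\xi=\|(1-\Delta_y)^{1/4}\Delta_y\mathsf P_j\partial_t\eta\|_2^2
\]
are therefore bounded. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
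Put
\[
k=1+\|\dot\bv\|_{H^1}+\|\vt\|_{H^2}+\|\partial_t\eta\|_{H^{5/2}}\in L^2(t_1,T),\qquad Z=e+\|\nabla\rho\|_4 .
\]
We have $\|p\|_\infty\lesssim k$, $\|p\|_{W^{1,4}}\lesssim kZ$ and $\|\bw\|_{W^{2,4}}\lesssim k$. By Lemma \ref{lem:ell}(c),
\[
\|\bb\|_{W^{2,4}}+\|\bc\|_{W^{2,4}}\lesssim k,\qquad\|\ba\|_{W^{2,4}}\lesssim kZ,\qquad\|\nabla\ba\|_\infty\lesssim k\log(e+kZ).
\]
Differentiating the continuity equation in space gives
\[
Z'\lesssim\|\nabla\bv\|_\infty Z+\|\nabla^2\bv\|_4\lesssim k^2Z\log Z .
\]
So $Z$ is bounded, and $\bv\in L^2W^{2,4}$. In particular $\Div\bv\in L^1L^\infty$, whence $\inf\rho>0$ and $\dot\vt\in L^2L^2$. Since $\bv$ is bounded, it follows that $\partial_t\bv\in L^2L^4$ and $\partial_t\vt\in L^2L^2$.

Moreover $\btau\in L^2H^1$ and $\nabla\Psi\in L^\infty W^{1,6}$, so $f\in L^2H^{1/2}$. Estimate \eqref{shellMR} with $\sigma=\frac14$ gives the regularity of $\eta$ required in Definition \ref{def}. The solution is thus strong on the closed interval $[0,T]$, and its values at $T$ are admissible. Theorem \ref{thm:local} continues it beyond $T$.
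\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
The assumed regularity justifies each computation on $(t_1,t_2)$, and all bounds below are independent of $t_2<T$.

\textbf{Step 1: Preparation.} We know that $p\in L^\infty H^1$. The elliptic estimate for $\La\bv=\rho\dot\bv+\nabla p$ gives $\bv\in L^\infty H^2$, so $f\in L^\infty L^2$. By \eqref{shell}, $\eta\in L^\infty H^4$ and $\nabla\Psi\in L^\infty H^{7/2}$. The Dirichlet and Neumann estimates therefore hold uniformly up to order $H^4$.

Let $\mathcal W$ be the space of functions whose pull-back lies in $L^2H^2\cap H^1L^2$. After pull-back, the parabolic operators below have continuous leading coefficients and bounded lower order coefficients. The coefficients of the boundary operator are $C^1$ in space and $C^{1/2}$ in time. Hence maximal regularity in $\mathcal W$ holds \cite{DHP}.

Differentiating the Lagrangian equations in time, we obtain
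\begin{align}
\rho\ddot\bv&=\La\dot\bv+\Div\mathbf R,&\dot\bv\circ\vp_\eta&=\partial_t^2\eta\,\bn,\label{dv}\\
c_v\rho\ddot\vt&=\kappa\Div(\nabla\dot\vt+\mathbf q)+g_1,&(\nabla\dot\vt+\mathbf q)\cdot\bn_\eta&=0,\label{dth}
\end{align}
where $\mathbf q=(\Div\bv\,\Id-\nabla\bv-\nabla\bv^\intercal)\nabla\vt$ and
\[
|g_1|\lesssim(|\nabla\bv|+\vt)(|\nabla\dot\bv|+|\nabla\bv|^2)+|\nabla\bv||\dot\vt| .
\]

\textbf{Step 2: Third derivatives.} We have $\mathbf q\in L^2L^2$ and $g_1\in L^2L^{3/2}$. Testing \eqref{dth} with $\dot\vt$ gives $\dot\vt\in L^\infty L^2\cap L^2H^1$, and so $\vt\in L^\infty H^2$. Next,
\[
\ddt\|\rho\|_{H^2}\lesssim\|\nabla\bv\|_\infty\|\rho\|_{H^2}+\|\bv\|_{H^3},\qquad\|\bv\|_{H^3}\lesssim\|\dot\bv\|_{H^1}+\|\rho\|_{H^2}+\|\partial_t\eta\|_{H^{5/2}} .
\]
Gr\"onwall's lemma gives $\rho\in L^\infty H^2$ and $\bv\in L^2H^3$. Then $\vt\in L^2H^3$ by elliptic regularity, and $\mathbf R,\mathbf q\in L^2H^1$.

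\textbf{Step 3: Time derivatives.} The function $\partial_t\eta$ solves the shell equation with force $\partial_tf$, and
\[
\|\partial_tf\|_2\lesssim\|\St(\nabla\dot\bv)+\mathbf R\|_{L^2(\partial\Omega_\eta)}\le\varepsilon\|\dot\bv\|_{H^2}+C_\varepsilon\|\dot\bv\|_{H^1}+C\|\mathbf R\|_{H^1}.
\]
By \eqref{shellMR} with $\sigma=0$ and maximal regularity for \eqref{dv},
\[
\|\dot\bv\|_{\mathcal W}\lesssim1+\|\partial_t^2\eta\|_{L^2H^2\cap H^1L^2}\lesssim C_\varepsilon+\varepsilon\|\dot\bv\|_{\mathcal W}.
\]
Thus $\dot\bv\in\mathcal W$, and all norms of time derivatives of $\eta$ in \eqref{class} are finite. It follows that $\bv\in L^\infty H^3$ and $g_1\in L^2L^2$.

Furthermore $D_t\mathbf q\in L^2L^{3/2}$. So the pull-back of $\mathbf q$ lies in $L^2H^1\cap H^1((H^1)')\subset H^{1/2}L^2$, and its trace lies in $L^2H^{1/2}\cap H^{1/4}L^2$. Maximal regularity for \eqref{dth} gives $\dot\vt\in\mathcal W$.

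\textbf{Step 4: Fourth derivatives.} Finally,
\[
\ddt\|\rho\|_{H^3}\lesssim\|\bv\|_{H^3}\|\rho\|_{H^3}+\|\bv\|_{H^4},\qquad\|\bv\|_{H^4}\lesssim\|\dot\bv\|_{H^2}+\|\vt\|_{H^3}\|\rho\|_{H^3}+\|\partial_t\eta\|_{H^{7/2}} .
\]
Hence $\rho\in L^\infty H^3$ and $\bv\in L^2H^4$. Elliptic regularity gives $\vt\in L^2H^4$. Since now $f\in L^2H^2$, equation \eqref{shell} gives $\eta\in L^2H^6$. The bounds on $\partial_t\rho$, $\partial_t^2\bv$ and $\partial_t^2\vt$ follow from the continuity equation and from $\dot\bv,\dot\vt\in\mathcal W$. Conditions (A1)--(A4) follow from \eqref{class} by Sobolev's embedding.
\end{proof}

\end{document}
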